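\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\E{\mathbb E}
\newcommand\Prob{\mathbb P}
\newcommand\V{\mathcal V}
\newcommand\G{\mathcal G}
\newcommand\dd{\,\mathrm d}
\DeclareMathOperator\Var{Var}
\DeclareMathOperator\Cov{Cov}
\DeclareMathOperator\cum{cum}
\DeclareMathOperator\re{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Fluctuations of the number of zeros of trigonometric polynomials with dependent non-Gaussian coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the fluctuations of the number of real zeros of a random trigonometric polynomial whose coefficients are neither independent nor Gaussian. The coefficients form a weakly dependent stationary sequence with positive spectral density, and their law may be discrete. The variance is asymptotically linear in the degree and a central limit theorem holds. The limiting variance is the universal Gaussian term plus an explicit integral of the fourth-order spectrum of the coefficients. It is unchanged by invertible linear filtering, but nonlinear dependence changes it, even for uncorrelated coefficients with Gaussian marginals. Under long-range dependence the limit can be non-Gaussian.
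\end{abstract}

\tableofcontents

\section{Introduction}
For independent Gaussian coefficients, Granville and Wigman \cite{GW} found the asymptotic variance of the number of zeros of $\sum a_k\cos(kx)+b_k\sin(kx)$ and proved a central limit theorem; see \cite{AL} for another proof and \cite{ADL} for cosine polynomials. Their result has been extended in two separate directions. Gass kept the Gaussian law and dropped independence. For stationary coefficients with a continuous positive spectral density, the limiting variance is unchanged \cite{Gass} and the central limit theorem persists \cite{Gass2}. Bally, Caramellino and Poly \cite{BCP}, and then Do, Nguyen and Nguyen \cite{DNN}, kept independence and dropped the Gaussian law. The limiting variance is then shifted by a multiple of the kurtosis. For the related Weyl model with independent non-Gaussian coefficients, a central limit theorem was recently obtained in \cite{AN}.

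When both assumptions are dropped, we know of no result on the asymptotic variance or the limit law. The mean was treated by Angst, Nguyen and Poly \cite{ANP}, after the Gaussian case \cite{ADP,APP}, and they raise the question of whether dependence produces new phenomena. In this paper we compute the variance, prove the central limit theorem, and find that it does.

We now describe the model. Let $\T=\R/2\pi\Z$ and
\[X_n(x)=\frac1{\sqrt n}\sum_{k=1}^n a_k\cos(kx)+b_k\sin(kx),\qquad x\in\T.\]
Let $Z_n(I)$ be the number of zeros of $X_n$ in an interval $I$, set to $0$ if $X_n\equiv0$. A real or complex sequence $(\xi_k)_{k\in\Z}$ is called \emph{weakly dependent} if $\xi_k=\Phi((\varepsilon_{k+j})_{j\in\Z})$ for a measurable map $\Phi$ and i.i.d.\ variables $\varepsilon_j$, and if, with $K=10^4$,
\begin{equation}\label{wd}
\E\xi_0=0,\qquad \E|\xi_0|^K<\infty,\qquad \big\|\xi_0-\E[\xi_0\mid\varepsilon_{-l},\dots,\varepsilon_l]\big\|_2=O(l^{-K}).
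\end{equation}
We have not tried to lower $K$. No density or Cram\'er condition is assumed. The class contains moving averages, centered functions of finite irreducible aperiodic Markov chains, signs of Gaussian autoregressive sequences, and centered H\"older observables of the doubling map.

Let $\gamma_2\simeq0.089$ be the constant of \cite{GW,Gass}, so that $\Var Z_n(\T)\sim2\pi\gamma_2n$ for independent standard Gaussian coefficients. We write $\cum$ for joint cumulants.

\begin{theorem}\label{thm1}
Let $(a_k)$ and $(b_k)$ be independent copies of a real weakly dependent sequence, and put
\[\psi(x)=\sum_k\E[a_ka_0]e^{ikx},\qquad \tau(x,y)=\frac12\sum_{j,k,l}\cum(a_{j+l},a_l,a_k,a_0)e^{i(jx+ky)}.\]
Suppose that $\psi>0$ on $\T$. Then for every interval $I$ of length $|I|>0$,
\[\lim_{n\to\infty}\frac{\Var Z_n(I)}n=\V(I):=\gamma_2|I|+\frac1{15\pi^2}\iint_{I^2}\frac{\tau(x,y)}{\psi(x)\psi(y)}\dd x\dd y.\]
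Moreover $\V(I)\ge(\gamma_2-\frac2{15\pi})|I|>0$, and $n^{-1/2}\big(Z_n(I)-\frac{n|I|}{\pi\sqrt3}\big)$ converges in law to $\mathcal N(0,\V(I))$. On the whole torus,
\begin{equation}\label{torus}
\V(\T)=2\pi\gamma_2+\frac2{15}(v-2),\qquad v=\sum_k\Cov(a_0a_0^*,a_ka_k^*),
\end{equation}
where $a_k^*=\sum_j\beta_ja_{k+j}$ and the $\beta_j$ are the Fourier coefficients of $1/\psi$.
\end{theorem}

Thus the Gaussian formula $\V(I)=\gamma_2|I|$ of \cite{Gass} holds for all intervals if and only if $\tau\equiv0$. Three examples show what happens otherwise.
\begin{enumerate}
\item \emph{Linear dependence.} Let $a_k=\sum_jh_j\varepsilon_{k-j}$, where $h_j=O(|j|^{-K-1})$, the function $\sum h_je^{ijx}$ has no zero, and the $\varepsilon_j$ are standardized with $K$ moments. Then
\[\V(I)=\gamma_2|I|+\frac{\E\varepsilon_0^4-3}{30\pi^2}|I|^2,\]
whatever the filter. For independent coefficients this is the formula of \cite{BCP,DNN}.
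\item \emph{Markov signs.} For the symmetric Markov chain on $\{-1,1\}$ with $\E[a_0a_k]=\rho^{|k|}$, $0\le\rho<1$,
\[\V(\T)=2\pi\gamma_2-\frac4{15}+\frac{8\rho^2}{15(1-\rho^2)}.\]
These chains realize every value allowed by the lower bound of the theorem, and independent signs attain the minimum.
\item \emph{Uncorrelated Gaussian marginals.} Let $a_k=\pm|\zeta_k|$ with independent fair signs, where $(\zeta_k)$ is centered Gaussian with $\E[\zeta_j\zeta_k]=\rho^{|j-k|}$, $0<\rho<1$. The $a_k$ are uncorrelated standard Gaussian variables, and yet
\[\V(I)=\gamma_2|I|+\frac2{15\pi^2}\sum_{l\ge1}\rho^{2l}\Big(|I|^2+2\Big(\int_I\cos(lx)\dd x\Big)^2\Big).\]
The variance depends on the position of $I$, and not only on its length.
\end{enumerate}

We deduce Theorem \ref{thm1} from a statement that allows dependence between $(a_k)$ and $(b_k)$, as well as general linear statistics. Put $\xi_k=a_k-ib_k$, so that $X_n(x)=n^{-1/2}\re\sum_{k\le n}\xi_ke^{ikx}$, and define
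\begin{equation}\label{spectra}
\psi(x)=\frac12\sum_k\E[\xi_k\bar\xi_0]e^{ikx},\qquad\tau(x,y)=\frac14\sum_{j,k,l}\cum(\xi_{j+l},\bar\xi_l,\xi_k,\bar\xi_0)e^{i(jx+ky)}.
\end{equation}
For $f:\T\to\R$, let $Z_n(f)$ be the sum of $f$ over the zeros of $X_n$.

\begin{theorem}\label{thm2}
Let $(\xi_k)$ be weakly dependent with $\psi>0$, and let $f$ have bounded variation. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\E[\xi_0\xi_k]=0$ for all $k$;
\item[(ii)] $f$ vanishes outside $[0,\pi]$.
\end{itemize}
Then $\E Z_n(f)=\frac n{\pi\sqrt3}\int f+o(\sqrt n)$ and
\[\lim_{n\to\infty}\frac{\Var Z_n(f)}n=\V(f):=\gamma_2\int_\T f^2+\frac1{15\pi^2}\iint_{\T^2}\frac{\tau(x,y)}{\psi(x)\psi(y)}f(x)f(y)\dd x\dd y.\]
One has $\V(f)\ge(\gamma_2-\frac2{15\pi})\int f^2$ with $\gamma_2>\frac2{15\pi}$, and $n^{-1/2}(Z_n(f)-\E Z_n(f))$ converges in law to $\mathcal N(0,\V(f))$.
\end{theorem}

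Case (ii) covers the cosine polynomials $\sum a_k\cos(kx)$. For Gaussian coefficients, \eqref{wd} is stronger than the continuity of $\psi$ assumed in \cite{Gass}. Outside the Gaussian case, however, no assumption on $\psi$ alone can suffice.

\begin{proposition}\label{long}
Let $(\zeta_k)$ be centered Gaussian with $\E[\zeta_j\zeta_k]=(1+|j-k|)^{-\alpha}$, $0<\alpha<1/2$. Given $\zeta$, let the $a_k$ and $b_k$ be independent centered Gaussian variables of variance $2+\cos\zeta_k$. Then $\psi$ is constant, but $n^{\alpha-1}(Z_n(\T)-2n/\sqrt3)$ converges in law to a nonconstant, non-Gaussian variable.
\end{proposition}

Section \ref{sec2} proves an Edgeworth expansion for the joint law of $X_n$ and $X_n'$ at two points, down to polynomially small scales. Such expansions are the main tool of \cite{BCP,DNN}, where independence makes the characteristic function a product. Here we obtain a product by conditioning on most of the $\varepsilon_j$, as in G\"otze and Hipp \cite{GH}. The key observation is that resampling one $\varepsilon_j$ changes the phase by an exponential polynomial in $j$, whose amplitude is bounded below because $\psi>0$. This takes the place of a conditional Cram\'er condition. The exponential polynomial is then handled by finite differences, following \cite{KS,DNN,CN}.

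Section \ref{sec3} uses this expansion to approximate the number of zeros by polynomial functionals, whose cumulants are estimated by diagrams. A similar scheme was used by Fa\"y and Soulier \cite{FS} for the periodogram of an i.i.d.\ sequence. Only the quadratic functional feels the function $\tau$. The section ends with the proofs of the three statements above.

\section{The two-point distribution}\label{sec2}
Until the end of Section \ref{sec33} we work under the hypotheses of Theorem \ref{thm2}, and $n$ is large. The positive constants $c,C$ depend neither on $n$ nor on the points considered. Let $\|x\|_\T$ be the distance from $x$ to $2\pi\Z$. On the rescaled torus $n\T$ we set
\[Y(t)=X_n(t/n),\qquad \ell(t)=\frac1{1+n\|t/n\|_\T}.\]
For a complex number $z$ we write $z^+=z$ and $z^-=\bar z$.

\subsection{Truncation and cumulants}
Let $\xi_k^{[l]}=\E[\xi_k\mid\varepsilon_{k-l},\dots,\varepsilon_{k+l}]$. Interpolation between $L^2$ and $L^K$ gives
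\begin{equation}\label{ned}
\|\xi_k-\xi_k^{[l]}\|_4\le C(1+l)^{-K/4}.
\end{equation}
Put $m=\lfloor n^{1/100}\rfloor$, and let $\tilde\xi_k$ be $\xi_k^{[m]}\mathbf 1\{|\xi_k^{[m]}|\le m\}$ minus its mean. This sequence is stationary, $\tilde\xi_k$ depends only on $\varepsilon_{k-m},\dots,\varepsilon_{k+m}$, and
\begin{equation}\label{trunc}
|\tilde\xi_k|\le2m,\qquad\|\xi_k-\tilde\xi_k\|_4\le Cm^{1-K/4}\le Cn^{-24}.
\end{equation}
If $\tilde Y$ is defined like $Y$ from the coefficients $\tilde\xi_k$, then
\begin{equation}\label{close}
\big\|\sup_t\big(|Y-\tilde Y|+|Y'-\tilde Y'|\big)\big\|_4\le Cn^{-23}.
\end{equation}
For a polynomial $g(\lambda)$ let $D_g(t)=n^{-1/2}\sum_{k=1}^ng(k/n)\tilde\xi_ke^{ikt/n}$. Thus $\tilde Y=\re D_1$ and $\tilde Y'=\re D_{i\lambda}$. Define
\[\omega(r)=\frac r2-1\quad(2\le r\le4),\qquad\omega(r)=\frac{12r}{25}-1\quad(r\ge5).\]
The next lemma is a version of a classical estimate for finite Fourier transforms \cite[Ch.~4]{Bri}.

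\begin{lemma}\label{cumul}
Let $r\ge2$, let $g_1,\dots,g_r$ be polynomials and $\sigma\in\{+,-\}^r$. For $t\in(n\T)^r$ put $\Lambda=\sum\sigma_jt_j$ and $\kappa=\cum(D_{g_1}(t_1)^{\sigma_1},\dots,D_{g_r}(t_r)^{\sigma_r})$. Then
\[|\kappa|\le Cn^{-\omega(r)}\ell(\Lambda).\]
If $r\le4$, then, with $g=\prod g_j^{\sigma_j}$,
\[\kappa=n^{-r/2}\Big(\Psi_\sigma(t/n)\sum_{k=1}^ng(k/n)e^{ik\Lambda/n}+O(1)\Big),\]
where $\Psi_\sigma(x)=\sum_{h\in\Z^{r-1}}\cum(\xi_{h_1}^{\sigma_1},\dots,\xi_{h_{r-1}}^{\sigma_{r-1}},\xi_0^{\sigma_r})e^{i\sum_{j<r}\sigma_jh_jx_j}$.
\end{lemma}
\begin{proof}
Let $\kappa_h$ be the cumulant in the definition of $\Psi_\sigma$, let $\tilde\kappa_h$ be its analogue for $\tilde\xi$, and put $|h|=\max|h_j|$. If $h\ne0$, the indices $0,h_1,\dots,h_{r-1}$ split into two groups at distance more than $|h|/r$. A joint cumulant of two independent groups vanishes. Hence $\tilde\kappa_h=0$ for $|h|>2rm$, and
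\[\sum_h(1+|h|)|\tilde\kappa_h|\le Cm^{2r}\le Cn^{r/50}.\]
For $r\le4$, replacing $\xi$ by $\xi^{[l]}$ with $l=\lfloor|h|/2r\rfloor$ gives $|\kappa_h|\le C(1+|h|)^{-K/4}$. Also $|\kappa_h-\tilde\kappa_h|\le Cn^{-24}$ by \eqref{trunc}. So in this case
\begin{equation}\label{sums}
\sum_h(1+|h|)|\tilde\kappa_h|\le C,\qquad\sum_h|\kappa_h-\tilde\kappa_h|\le C/n.
\end{equation}
By multilinearity and stationarity,
\[\kappa=n^{-r/2}\sum_h\tilde\kappa_he^{i\sum_{j<r}\sigma_jh_jt_j/n}\Big(\sum_{k=1}^ng(k/n)e^{ik\Lambda/n}+O(1+|h|)\Big).\]
Summation by parts bounds the sum over $k$ by $Cn\ell(\Lambda)$, and $n\ell\ge c$. Both assertions follow.
\end{proof}

In particular the series \eqref{spectra} converge absolutely, and $\Psi_{+-}(x,y)=2\psi(x)$, $\Psi_{+-+-}(x,x,y,y)=4\tau(x,y)$. Put $\ell_*(s,t)=1/n$ in case (i), where $\Psi_{++}=0$, and $\ell_*(s,t)=\ell(s+t)$ otherwise. For $u,u'\in\{0,1\}$ the lemma gives
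\begin{equation}\label{cov}
\E[\tilde Y^{(u)}(s)\tilde Y^{(u')}(t)]=\frac{\psi(s/n)}n\re\sum_{k=1}^n\Big(\frac{ik}n\Big)^u\Big(\frac{-ik}n\Big)^{u'}e^{ik(s-t)/n}+O(\ell_*(s,t)).
\end{equation}
Finally $\|Y^{(j)}(t)\|_2^2\le2\max\psi$ for every $j\ge0$. By Taylor's formula for the entire function $Y$,
\begin{equation}\label{taylor}
\Big\|\sup_{z\in\mathbb C,\,|z|\le R}|Y^{(j)}(t+z)|\Big\|_2\le Ce^R\qquad(j\ge0,\ R\ge0).
\end{equation}

\subsection{Good points}
A point $t\in n\T$ is \emph{good} if $\|qt/n\|_\T\ge n^{-3/4}$ for all integers $1\le q\le n^{1/20}$. We cut $n\T$ into $n$ half-open \emph{cells} of length $2\pi$. A cell is good if all points of its closure are good, and $\G$ denotes the union of the good cells. The points that are not good form at most $n^{1/10}$ arcs, of total length at most $2n^{3/10}$. So only $O(n^{3/10})$ cells are not good.

At a good point, $\ell(2t)\le n^{-1/4}$. Let $W(t)=(U(t),V(t))$ be the Gram--Schmidt orthonormalization of $(\tilde Y(t),\tilde Y'(t))$ in $L^2(\Prob)$. Then $U=\tilde Y/\|\tilde Y\|_2$ and $U'=\nu V$ for a deterministic function $\nu>0$. By \eqref{cov},
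\begin{equation}\label{norm}
W=M\begin{pmatrix}\tilde Y\\ \tilde Y'\end{pmatrix},\quad M(t)=\frac1{\sqrt{\psi(t/n)}}\begin{pmatrix}1&0\\0&\sqrt3\end{pmatrix}+O(\ell(2t)),\quad\nu(t)=\frac1{\sqrt3}+O(\ell(2t)).
\end{equation}
By Lemma \ref{cumul}, each moment of $W(t)$ is bounded uniformly, and $\Gamma(s,t)=\E[W(s)W(t)^T]$ satisfies
\begin{equation}\label{gamma}
\|\Gamma(s,t)\|\le C\big(\ell(s-t)+\ell_*(s,t)\big).
\end{equation}
Two good points $s,t$ are \emph{separated} if $n\|(s\pm t)/n\|_\T\ge L$ for both signs. The constant $L$ is fixed so large that $\|\Gamma(s,t)\|\le1/2$ for separated points, and that \eqref{frame} below holds.

In the rest of this section, $(t_\alpha)_{\alpha\le d}$ is either one good point ($d=1$) or a pair of separated good points ($d=2$), and $x_\alpha=t_\alpha/n$. To complex numbers $A_\alpha,A'_\alpha$ we attach the sequence and the norm
\begin{equation}\label{seq}
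y_j=\re\sum_{\alpha\le d}\Big(A_\alpha+A_\alpha'\frac jn\Big)e^{ijx_\alpha},\qquad|y|=\max_\alpha\max(|A_\alpha|,|A'_\alpha|).
\end{equation}

\begin{lemma}\label{arith}
If $|y|\le n^{12}$, then $\displaystyle\sum_{n/4\le j\le3n/4}\|y_j\|_\T^2\ge cn\min(1,|y|^2)$.
\end{lemma}
\begin{proof}
Expand $y_j^2$ and sum over $n/4\le j\le n/2$. The non-oscillating terms give at least $cn|y|^2$. The others have frequencies $2x_\alpha$ or $x_1\pm x_2$, and summation by parts bounds them by $Cn|y|^2(n^{-1/4}+L^{-1})$. For $L$ large,
\begin{equation}\label{frame}
\sum_{n/4\le j\le n/2}y_j^2\ge cn|y|^2.
\end{equation}
If $|y|\le1/2$, then $|y_j|\le2$ and $\|y_j\|_\T=|y_j|$ in this range, so the lemma holds.

Suppose that $|y|>1/2$. The shift $(T^qy)_j=y_{j+q}$ acts on coefficients by $(A,A')\mapsto e^{iqx}(A+A'q/n,A')$, so it has norm at most $2$ for $0\le q\le n$. Dirichlet's theorem gives $1\le q_0\le n^{1/20}$ with $\|q_0x_\alpha\|_\T\le Cn^{-1/40}$ for all $\alpha$. Therefore the function
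\[l\longmapsto|T^{lq_0}y-y|,\qquad0\le l\le3n^{3/4},\]
starts at $0$ and has increments at most $Cn^{-1/40}|y|$. Let $\alpha$ realize the maximum in $|y|$. Since $\|q_0x_\alpha\|_\T\ge n^{-3/4}$, some $l$ in this range has $|e^{ilq_0x_\alpha}-1|\ge3/2$. There the function is at least $(3/2-lq_0/n)|y|\ge|y|$. Consequently, with $\beta=\max(1/2,n^{-1/50}|y|)$, there is $q\le3n^{4/5}$ such that
\[\beta/2\le|T^qy-y|\le\beta.\]
Repeat this step as long as the norm exceeds $1/2$. After $k\le601$ steps we reach $y^*=\prod_{i\le k}(T^{q_i}-1)y$ with $1/4\le|y^*|\le1/2$ and $\sum q_i\le n/4$. Each $y^*_j$ is a signed sum of $2^k$ terms of $y$. By \eqref{frame} and the triangle inequality,
\[cn\le\sum_{n/4\le j\le n/2}\|y_j^*\|_\T^2\le4^k\sum_{n/4\le j\le3n/4}\|y_j\|_\T^2.\qedhere\]
\end{proof}

\subsection{Characteristic function and Edgeworth expansion}
Let $\mathbf W=(W(t_\alpha))_{\alpha\le d}\in\R^{2d}$. We denote its covariance matrix by $\Sigma$, so that $\Sigma\ge\frac12\mathrm{Id}$, and we put $\chi(\theta)=\E e^{i\theta\cdot\mathbf W}$.

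\begin{lemma}\label{high}
For $|\theta|\le n^{11}$ one has $|\chi(\theta)|\le\exp(-c\min(n,|\theta|^2)/m)$.
\end{lemma}
\begin{proof}
By \eqref{norm} we can write
\[\theta\cdot\mathbf W=\re\sum_{k=1}^n\tilde\xi_kw_k,\qquad w_k=\frac1{\sqrt n}\sum_{\alpha\le d}\Big(\theta_\alpha'+i\theta_\alpha''\frac kn\Big)e^{ikx_\alpha},\]
where the real vector $(\theta',\theta'')$ has norm comparable to $|\theta|$.

\emph{Factorization.} Let $\mathcal J$ be a residue class modulo $4m+1$, intersected with $[n/4,3n/4]$. For $j\in\mathcal J$ put $S_j=\re\sum_{|h|\le m}\tilde\xi_{j+h}w_{j+h}$. These variables depend on disjoint sets of $\varepsilon$'s, and $\theta\cdot\mathbf W-\sum_jS_j$ depends on no $\varepsilon_j$ with $j\in\mathcal J$. Writing $\E_j$ for integration in $\varepsilon_j$ alone, we get
\[|\chi(\theta)|\le\prod_{j\in\mathcal J}\E|\E_je^{iS_j}|\le\prod_{j\in\mathcal J}\big(\E|\E_je^{iS_j}|^2\big)^{1/2}.\]
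Let $\Delta_h$ be the change in $\tilde\xi_h$ when $\varepsilon_0$ is replaced by an independent copy. By stationarity,
\[\E|\E_je^{iS_j}|^2=\E\cos y_j,\qquad y_j=\re\sum_{|h|\le m}\Delta_hw_{j+h},\]
with the same random vector $(\Delta_h)$ for all $j$. Choosing the best residue class gives
\begin{equation}\label{prod}
|\chi(\theta)|\le\exp\Big(-\frac cm\,\E\sum_{n/4\le j\le3n/4}\|y_j\|_\T^2\Big).
\end{equation}
Put $\Delta(x)=\sum_h\Delta_he^{ihx}$ and $\Xi=\sum_h(1+|h|)|\Delta_h|$. The random sequence $y$ has the form \eqref{seq}, with
\[\sqrt n\,A_\alpha=\theta_\alpha'\Delta(x_\alpha)+O(|\theta|\,\Xi/n),\qquad\sqrt n\,A'_\alpha=i\theta_\alpha''\Delta(x_\alpha).\]

\emph{Size of the amplitude.} For $h\ne0$ the variable $\xi_h^{[|h|-1]}$ does not depend on $\varepsilon_0$. So \eqref{ned} and \eqref{trunc} give $\|\Delta_h\|_4\le C(1+|h|)^{-K/4}+Cn^{-24}$, and hence $\|\Xi\|_4\le C$. For a lower bound, keep $n$ fixed and apply the Efron--Stein inequality to a long sum:
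\[\E\Big|\sum_{k=1}^N\tilde\xi_ke^{ikx}\Big|^2\le\frac N2\,\E|\Delta(x)|^2+O_n(1).\]
Divide by $N$ and let $N\to\infty$. By \eqref{sums},
\[\E|\Delta(x)|^2\ge4\psi(x)-C/n\ge c.\]
Let $\alpha$ maximize $|\theta_\alpha'|+|\theta_\alpha''|$. By the Paley--Zygmund and Markov inequalities, with probability at least $c$ we have both $|\Delta(x_\alpha)|\ge c$ and $\Xi\le C$. On this event $|y|$ is comparable to $|\theta|/\sqrt n$. Lemma \ref{arith} and \eqref{prod} conclude the proof.
\end{proof}

From now on $\delta=n^{-10}$. Let $\varphi_\Sigma$ be the density of $\mathcal N(0,\Sigma)$, and let $p$ be the density of the law of $\mathbf W$ convolved with $\mathcal N(0,\delta^2\mathrm{Id})$.

\begin{proposition}\label{edge}
There is a polynomial $\Pi$ of degree at most $6$, with coefficients $O(n^{-1/2})$, such that for every $k$ and all $w\in\R^{2d}$,
\begin{equation}\label{edgeworth}
\big|p(w)-\varphi_\Sigma(w)-\Pi(\partial)\varphi_\Sigma(w)\big|\le C_kn^{-5/4}(1+|w|)^{-k}.
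\end{equation}
Moreover, for every good point $t$ and every $\eta\ge n^{-10}$,
\begin{equation}\label{ball}
\Prob(|U(t)|\le\eta)\le C\eta,\qquad\Prob(|W(t)|\le\eta)\le C\eta^2.
\end{equation}
\end{proposition}
\begin{proof}
We use the following bound of F\'eray, M\'eliot and Nikeghbali \cite[Ch.~9]{FMN}. If $n$ real variables bounded by $A$ have a dependency graph of maximal degree $D$, the $r$-th cumulant of their sum is at most $2^{r-1}r^{r-2}n(D+1)^{r-1}A^r$ in absolute value.

Let $|\theta|\le m$, and let $\kappa_r$ be the cumulants of $\theta\cdot\mathbf W$. Here $A=Cm^2/\sqrt n$ and $D\le4m$, so $|\kappa_r|\le r!\,n(Cm^3/\sqrt n)^r$. The series $\sum\kappa_rz^r/r!$ therefore converges for $|z|\le2$, and its exponential at $z=i$ is $\chi(\theta)$. The terms with $r\ge5$ add up to $O(n^{-1.35})$. By Lemma \ref{cumul}, $\kappa_3$ and $\kappa_4$ are forms in $\theta$ with coefficients $O(n^{-1/2})$ and $O(n^{-1})$. Thus
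\[\chi(\theta)=e^{-\theta^T\Sigma\theta/2}\Big(1-\frac{i\kappa_3}6+\frac{\kappa_4}{24}-\frac{\kappa_3^2}{72}+O(n^{-1.35})\Big),\qquad|\theta|\le m.\]
For $m\le|\theta|\le n^{11}$, Lemma \ref{high} gives $|\chi(\theta)|\le e^{-cm}$. So $|\chi|$ has a bounded integral over the ball $|\theta|\le n^{11}$ and over each of its diameters. Esseen's concentration inequality now gives \eqref{ball}.

The Fourier transform of $p$ is $\chi(\theta)e^{-\delta^2|\theta|^2/2}$, and the Gaussian factor makes the region $|\theta|>n^{11}$ negligible. Fourier inversion bounds the left side of \eqref{edgeworth} by $Cn^{-1.35}$. This proves \eqref{edgeworth} for $|w|\le n^{1/(10k)}$. For larger $|w|$ we use that, for every $j$,
\[p(w)\le\delta^{-2d}\Big(\Prob(|\mathbf W|>|w|/2)+e^{-|w|^2/(8\delta^2)}\Big)\le C_jn^{40}|w|^{-j}.\]
Taking $j$ large in terms of $k$ gives the claim, since the two other terms in \eqref{edgeworth} have Gaussian decay.
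\end{proof}

\section{Proof of the main theorems}\label{sec3}
\subsection{Reduction to polynomial functionals}
Let $N(J)$ be the number of zeros of $Y$ in an arc $J$ of $n\T$. It is at most $2n$.

\begin{lemma}\label{jensen}
If an arc $J$ of length $R\ge1$ has a good point in its closure, then $\|N(J)\|_4\le CR$. Consequently $\|N(n\T\setminus\G)\|_4\le Cn^{3/10}$.
\end{lemma}
\begin{proof}
Let $t$ be the good point. By Jensen's formula,
\[N(J)\log2\le\log\sup_{|z|\le2R}|Y(t+z)|-\log|Y(t)|.\]
For $0\le u\le4\log n$, the bounds \eqref{taylor}, \eqref{close} and \eqref{ball} give $\Prob(N(J)\log2>2R+2u)\le Ce^{-u}$. Together with $N(J)\le2n$, this proves the first assertion. For the second, apply it to each maximal run of cells that are not good.
\end{proof}

Let $F$ be the measure $\delta_0(\mathrm dw_1)\,|w_2|\dd w_2$ on $\R^2$, which appears in Kac's counting formula. For a signed measure $G$ on $\R^2$ of polynomial growth, let $G^\delta$ be the function obtained by convolving $G$ with $\mathcal N(0,\delta^2\mathrm{Id})$.

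\begin{lemma}\label{kac}
For every good cell $J$, one has $\big\|N(J)-\int_JF^\delta(W)\,\nu\dd t\big\|_2\le C/n$.
\end{lemma}
\begin{proof}
Let $\varphi_\delta$ be the density of $\mathcal N(0,\delta^2)$. Then $F^\delta(W)\nu=\varphi_\delta(U)(|U'|+O(\delta))$. The equation $U=u$ implies $\tilde Y^2=u^2\E\tilde Y^2$, so it has at most $4n$ solutions for almost every $u$. By the area formula, the integral in the statement is always at most $Cn$.

Put $\eta=n^{-8}$ and $U_0=Y/\|\tilde Y\|_2$. Consider the event $\Omega$ on which
\begin{itemize}
\item[(a)] $|U_0-U|+|U_0'-U'|<\eta$ on $\bar J$,
\item[(b)] $|U|>\eta$ at both ends of $J$,
\item[(c)] $|U|+|U'|>2\eta$ on $\bar J$.
\end{itemize}
By \eqref{close} and \eqref{ball}, (a) and (b) fail with probability $O(\eta)$. By \eqref{taylor}, $\sup_J(|Y'|+|Y''|)\le\eta^{-1/4}$ outside an event of probability $O(\eta^{1/2})$. If this bound and (a) hold but (c) fails, then $|W|\le C\eta^{3/4}$ at some point of a fixed grid of mesh $\eta$. By \eqref{ball}, this has probability $O(\eta^{-1}\eta^{3/2})$. So $\Prob(\Omega^c)\le Cn^{-4}$, and $\Omega^c$ contributes $O(1/n)$ to the norm.

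On $\Omega$, the set $\{|U|\le\eta\}\cap J$ is a union of intervals on which $|U'|>\eta$ and $U$ runs between $-\eta$ and $\eta$. By (a), each of them contains exactly one zero of $Y$, and $Y$ has no other zero in $J$. Each contributes $1+O(\delta/\eta)=1+O(n^{-2})$ to the integral. The rest of $J$ contributes at most $C\varphi_\delta(\eta)\int_J(1+|U'|)$, which is exponentially small in $L^2$.
\end{proof}

Let $\varphi$ be the standard Gaussian density on $\R^2$, and let $(H_{\mathbf k})_{\mathbf k\in\mathbb N^2}$ be the orthonormal Hermite polynomials. Put
\[F_q=\sum_{|\mathbf k|=q}\Big(\int H_{\mathbf k}\varphi\dd F\Big)H_{\mathbf k},\qquad P_Q=\sum_{q\le Q}F_q.\]
Then $F_q=0$ for odd $q$, $F_0=1/\pi$ and $F_2(w)=(w_2^2-w_1^2)/2\pi$. Our approximation of $Z_n(f)$ is
\[S_{n,Q}=\int_\G f(t/n)\,P_Q(W(t))\,\nu(t)\dd t.\]
Let $Y_\infty$ be the centered stationary Gaussian process with covariance $\sin t/t$, and $W_\infty=(Y_\infty,\sqrt3\,Y_\infty')$. We use the Hermite expansion of its zero count \cite{KL}: the number of zeros of $Y_\infty$ in $[0,2\pi]$ is the $L^2$ limit of $\frac1{\sqrt3}\int_0^{2\pi}P_Q(W_\infty)\dd t$. Let $e_Q\to0$ be the mean square error of this approximation.

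\begin{proposition}\label{reduce}
For $Q\ge7$, with $C$ independent of $Q$,
\[\limsup_{n\to\infty}\frac1n\E\big(Z_n(f)-S_{n,Q}\big)^2\le C(e_Q+2^{-Q/2}).\]
\end{proposition}
\begin{proof}
Let $G$ be the signed measure $F-P_Q\dd w$. For a good cell $J$, let $f_J$ be the value of $f(\cdot/n)$ at its left end, and put $\mathcal R_J=\int_JG^\delta(W)\nu\dd t$. We discard the other cells by Lemma \ref{jensen}. Replacing $f$ by $f_J$ on each good cell costs $O_Q(1)$ in $L^2$, by the same lemma and because $f$ has bounded variation. The polynomial $P_Q^\delta-P_Q$ has coefficients $O_Q(\delta^2)$. Hence Lemma \ref{kac} gives
\[\Big\|Z_n(f)-S_{n,Q}-\sum_{J\text{ good}}f_J\mathcal R_J\Big\|_2=O_Q(n^{3/10}).\]
We expand the square of the sum over $J$.

\emph{One cell.} Take good cells $J_n$ with left ends $t_n$ such that $t_n/n\to x$. By Lemma \ref{cumul} and \eqref{cov}, the finite-dimensional laws of $\tilde Y(t_n+\cdot)$ converge to those of $\sqrt{\psi(x)}\,Y_\infty$. By \eqref{close} and \eqref{taylor}, the processes $Y(t_n+\cdot)$ and $\tilde Y(t_n+\cdot)$ converge jointly to this same limit in $C^1[0,2\pi]$. Almost surely the limit has only simple zeros and does not vanish at the endpoints. So $N(J_n)-\int_{J_n}P_Q(W)\nu$ converges in law to the corresponding difference for $Y_\infty$. It is bounded in $L^4$ by Lemma \ref{jensen}, so its second moment converges to $e_Q$. By compactness of $\T$ and Lemma \ref{kac},
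\[\max_{J\text{ good}}\E\mathcal R_J^2\longrightarrow e_Q.\]
Only $O(n)$ pairs of cells contain a pair of points that is not separated. By the Cauchy--Schwarz inequality, they contribute at most $Cn(e_Q+o(1))$.

\emph{Separated points.} If $s,t$ are separated, Proposition \ref{edge} gives
\[\E\big[G^\delta(W(s))G^\delta(W(t))\big]=\int p\dd(G\otimes G)=\int\big(\varphi_\Sigma+\Pi(\partial)\varphi_\Sigma\big)\dd(G\otimes G)+O_Q(n^{-5/4}).\]
The matrix $\Sigma$ has identity diagonal blocks and off-diagonal block $\Gamma=\Gamma(s,t)$, with $\|\Gamma\|\le1/2$. By construction, $\int P\varphi\dd G=0$ for every polynomial $P$ of degree at most $Q$.

Let $\lambda_1,\lambda_2$ be the singular values of $\Gamma$. For suitable orthogonal matrices $O_1,O_2$, Mehler's formula reads
\[\varphi_\Sigma(w,w')=\varphi(w)\varphi(w')\sum_{\mathbf k}\lambda_1^{k_1}\lambda_2^{k_2}H_{\mathbf k}(O_1w)H_{\mathbf k}(O_2w').\]
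Cram\'er's inequality $|H_{\mathbf k}(w)|\le Ce^{|w|^2/4}$ allows termwise integration. The terms with $|\mathbf k|\le Q$ vanish. In the others $G$ may be replaced by $F$, and the integrals are bounded by an absolute constant. Therefore
\[\Big|\int\varphi_\Sigma\dd(G\otimes G)\Big|\le C\sum_{q>Q}(q+1)\|\Gamma\|^q\le C2^{-Q/2}\|\Gamma\|^2.\]
For a multi-index $|\beta|\le6$, the integral $\int\partial^\beta\varphi_\Sigma\dd(G\otimes G)$ is a smooth function of $\Gamma$. Since $\partial_{\Gamma_{ij}}\varphi_\Sigma=\partial_{w_i}\partial_{w'_j}\varphi_\Sigma$, its value and its first derivatives at $\Gamma=0$ contain a factor $\int P\varphi\dd G$ with $\deg P\le7$. They vanish, so the integral is $O_Q(\|\Gamma\|^2)$. Altogether,
\[\big|\E[G^\delta(W(s))G^\delta(W(t))]\big|\le(C2^{-Q/2}+C_Qn^{-1/2})\|\Gamma(s,t)\|^2+C_Qn^{-5/4}.\]
By \eqref{gamma}, $\iint_{\G^2}\|\Gamma\|^2\le Cn$. So the remaining pairs of cells contribute at most $C2^{-Q/2}n+O_Q(n^{3/4})$.
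\end{proof}

\subsection{Cumulants of the polynomial functionals}
We recall the diagram formula. Consider a table with $p$ rows, where row $i$ has $q_i\ge2$ entries, each standing for a coordinate of $W(t_i)$. To each row corresponds a monic Hermite polynomial in $W(t_i)$, of degree $q_i$. The joint cumulant of these $p$ polynomials is a sum, over partitions of the table, of the products of the cumulants of the blocks. The partitions that occur connect all the rows, have no singleton, and have no block of size two inside one row. This follows by expanding the formal series $\E\prod_i\exp(\theta_i\cdot W(t_i)-|\theta_i|^2/2)$. It uses only that each $W(t_i)$ is centered with identity covariance.

Write each coordinate of $W(t_i)$ as a combination of $D_1(t_i)^\pm$ and $D_{i\lambda}(t_i)^\pm$. This gives each entry a sign. A \emph{diagram} is a partition as above together with a choice of signs. To a block $B$ we attach the integer linear form $\Lambda_B$, which is the signed sum of the variables $t_i$ of its entries. The \emph{index} of a family of blocks is
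\[\operatorname{ind}=\operatorname{rank}(\Lambda_B)_B+\sum_B\omega(|B|).\]
Linearly independent integer forms map the uniform measure on $(n\T)^p$ to a product of uniform measures, and $\ell$ has average $O(\log n/n)$. By Lemma \ref{cumul}, the contribution of a diagram to the $p$-th cumulant of $S_{n,Q}$ is therefore
\begin{equation}\label{diagram}
O\big(n^{p-\operatorname{ind}}\log^pn\big).
\end{equation}

\begin{lemma}\label{comb}
Every diagram with $p\ge3$ rows has index strictly larger than $p/2$.
\end{lemma}
\begin{proof}
Call a block \emph{small} if it has at most four entries. Consider a family of small blocks that lies in a set of $p'\ge2$ rows and connects them. We claim that its index is at least $p'/2$, and at least $(p'+1)/2$ unless one of its blocks meets all $p'$ rows.

Choose a root row $i$, in such a way that $\pm t_i$ is one of the forms if this is possible. Explore the rows from the root. At each step, take a block $B$ that meets the explored rows and $l\ge1$ new rows, and add these rows. There are two cases.
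\begin{itemize}
\item The form $\Lambda_B$ involves a new row. It is then independent of $t_i$ and of the forms met before. We credit $B$ with $1+\omega(|B|)=|B|/2\ge(l+1)/2$.
\item It does not. Each new row then has at least two entries in $B$, so $l=1$ and $|B|\in\{3,4\}$. We credit $B$ with $\omega(|B|)$. This equals $1=(l+1)/2$ if $|B|=4$. It equals $1/2$ if $|B|=3$, and in that case $\Lambda_B=\pm t_j$ for some $j$.
\end{itemize}
If $\pm t_i$ is one of the forms, it adds one to the rank, and the credits add up to at least $(p'-1)/2$. Otherwise the credit $1/2$ never occurs, and $k$ steps give credits of at least $(p'-1+k)/2$. The claim follows.

Suppose that all blocks of the diagram are small. By the claim, we may assume that some block $B$ meets all $p\ge3$ rows. Some row has exactly one entry in $B$, so $\Lambda_B\ne0$ and the index is at least $|B|/2\ge p/2$. If $|B|=p$, then $\Lambda_B$ involves all the variables, and there is another block because $q_i\ge2$. That block either has size at least three or has a form in exactly two variables. In both cases it increases the index.

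Suppose finally that some block is not small. Split the rows into the components connected by small blocks. The ranks of their families of forms add up. A component with $p'\ge2$ rows has index at least $p'/2$. A single row containing a small block has index at least $1/2$. Every remaining row has at least two entries in large blocks. Since $\omega(r)>r/4$ for $r\ge5$, the large blocks contribute strictly more than half the number of these rows.
\end{proof}

For even $q\ge2$ put
\[\gamma^{(q)}=\frac13\int_\R\E\big[F_q(W_\infty(0))F_q(W_\infty(t))\big]\dd t.\]
This number is nonnegative, being the integral of an integrable covariance function.

\begin{proposition}\label{poly}
For fixed $Q\ge2$ one has $\E S_{n,Q}=\frac n{\pi\sqrt3}\int f+O(n^{3/10})$ and
\[\frac{\Var S_{n,Q}}n\longrightarrow\V_Q(f):=\sum_{2\le q\le Q}\gamma^{(q)}\int f^2+\frac1{15\pi^2}\iint\frac{\tau(x,y)}{\psi(x)\psi(y)}f(x)f(y)\dd x\dd y,\]
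the sum being over even $q$. Moreover $n^{-1/2}(S_{n,Q}-\E S_{n,Q})$ converges in law to $\mathcal N(0,\V_Q(f))$.
\end{proposition}
\begin{proof}
\emph{Mean.} The term $F_0$ gives the main term, by \eqref{norm}. A diagram with one row of even length has a block of size at least four, or two blocks of size three. Its index is at least $1$, so it contributes $O(\log n)$.

\emph{Variance.} By \eqref{diagram}, diagrams with two rows and index larger than $1$ contribute $o(n)$. A block of size at least five has $\omega>1$. A block of size three has a nonzero form and $\omega=1/2$. A pair has a nonzero form, and a block of size four has $\omega=1$. So only two kinds of diagrams remain: those made of pairs, and those made of a single block of size four with zero form.

The pairings add up to the covariance that $P_Q(W(s))$ and $P_Q(W(t))$ would have if $W$ were Gaussian. This is a polynomial in $\Gamma(s,t)$ with no term of degree less than two. Under (i) or (ii), the integral of $|f(s/n)f(t/n)|\,\ell_*(s,t)^2$ is $O(\log n)$. By \eqref{gamma}, the pairs $(s,t)$ at distance more than $A$ thus contribute $O(n/A+\log n)$. On the other pairs in $\G^2$, \eqref{cov} and \eqref{norm} give $\Gamma(s,t)=\E[W_\infty(s)W_\infty(t)^T]+o(1)$ uniformly. Divide by $n$, then let $n\to\infty$ and $A\to\infty$. We obtain the first term of $\V_Q(f)$.

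A single block of size four occurs only in the covariance of $F_2(W(s))$ with $F_2(W(t))$. Put $x=s/n$ and $y=t/n$. By \eqref{norm}, we may replace $U$ and $V$ by $\psi^{-1/2}\re D_g$ with $g=1$ and $g=i\sqrt3\lambda$ respectively, at a cost $o(n)$. Four of the sixteen choices of signs have zero form. By Lemma \ref{cumul}, their total contribution to $\cum(\re D_g(s),\re D_g(s),\re D_{g'}(t),\re D_{g'}(t))$ is
\[\frac4{16}\cdot\frac{4\tau(x,y)}n\int_0^1|g|^2|g'|^2\dd\lambda+O(n^{-2}).\]
Since $F_2(W)=(V^2-U^2)/2\pi$, the integrals in $\lambda$ combine into $\int_0^1(3\lambda^2-1)^2\dd\lambda=4/5$. As $\nu^2\to1/3$, the contribution to the variance is
\[\frac13\cdot\frac1{4\pi^2}\cdot\frac4{5n}\cdot n^2\iint\frac{\tau(x,y)}{\psi(x)\psi(y)}f(x)f(y)\dd x\dd y+o(n).\]
This gives the second term of $\V_Q(f)$.

\emph{Higher cumulants.} For $p\ge3$, the $p$-th cumulant of $S_{n,Q}$ is $o(n^{p/2})$ by \eqref{diagram} and Lemma \ref{comb}. The method of moments concludes the proof.
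\end{proof}

\subsection{Proof of Theorem \ref{thm2}}\label{sec33}
First apply Propositions \ref{reduce} and \ref{poly} to independent standard Gaussian coefficients, with $f=1$. Then $\tau=0$, and the definition of $\gamma_2$ shows that $\sum_q\gamma^{(q)}=\gamma_2$. Hence $\V_Q(f)\to\V(f)$ in general.

By Proposition \ref{reduce}, $n^{-1/2}(Z_n(f)-S_{n,Q})$ tends to zero in $L^2$ when $n\to\infty$ and then $Q\to\infty$. The statements on the mean, the variance and the limit law therefore pass from $S_{n,Q}$ to $Z_n(f)$.

It remains to prove the lower bound. Since $\V_2(f)$ is a limit of variances, it is nonnegative, and so
\[\V(f)=\V_2(f)+(\gamma_2-\gamma^{(2)})\int f^2\ge(\gamma_2-\gamma^{(2)})\int f^2.\]
With $r(t)=\sin t/t$, Plancherel's formula gives
\[\gamma^{(2)}=\frac1{6\pi^2}\int_\R(r^2-6r'^2+9r''^2)=\frac1{12\pi}\int_{-1}^1(1-3\lambda^2)^2\dd\lambda=\frac2{15\pi}.\]
In the spectral representation of $Y_\infty$, the variable $F_4(W_\infty(0))$ is a multiple Wiener integral whose kernel is a symmetric polynomial $P$ on $[-1,1]^4$. One has $P(0)\ne0$, because the coefficient of $H_{(4,0)}$ in $F_4$ is nonzero. Now $\gamma^{(4)}$ is a positive multiple of the integral of $|P|^2$ over the section $\lambda_1+\dots+\lambda_4=0$ of the cube. Hence $\gamma_2-\gamma^{(2)}\ge\gamma^{(4)}>0$.\qed

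\subsection{Proof of Theorem \ref{thm1}}
The sequence $\xi_k=a_k-ib_k$ is weakly dependent, with pairs of innovations, and it satisfies (i). By independence of $(a_k)$ and $(b_k)$, the functions \eqref{spectra} are those of Theorem \ref{thm1}. Theorem \ref{thm2} with $f=\mathbf 1_I$ then gives everything except \eqref{torus}.

The $\beta_j$ are real, even, and summable by Wiener's lemma. Integrating the series for $\tau$ term by term,
\[\frac1{4\pi^2}\iint_{\T^2}\frac{\tau(x,y)}{\psi(x)\psi(y)}\dd x\dd y=\frac12\sum_l\cum(a_l^*,a_l,a_0^*,a_0).\]
Since $\E[a_la_0^*]=\mathbf 1_{l=0}$ and $\E[a_l^*a_0^*]=\beta_l$,
\[\Cov(a_la_l^*,a_0a_0^*)=\cum(a_l^*,a_l,a_0^*,a_0)+\mathbf 1_{l=0}+\beta_l\E[a_la_0].\]
By Parseval's formula $\sum_l\beta_l\E[a_la_0]=1$. So the cumulants add up to $v-2$, which proves \eqref{torus}.\qed

\medskip
We now justify the comments that follow Theorem \ref{thm1}. The kernel $\tau/(\psi\otimes\psi)$ is symmetric and continuous. Differentiating its integral over $I^2$ in both endpoints of $I$ shows that these integrals all vanish only if $\tau\equiv0$.

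A filter with transfer function $\hat h$ multiplies $\psi(x)$ by $|\hat h(x)|^2$ and $\tau(x,y)$ by $|\hat h(x)|^2|\hat h(y)|^2$, so it preserves the kernel. This gives the first example.

In the second example, $a_k$ copies $a_{k-1}$ with probability $\rho$ and is a fresh sign otherwise, so \eqref{wd} holds. One has $(1-\rho^2)a_k^*=(1+\rho^2)a_k-\rho(a_{k-1}+a_{k+1})$. The products $a_ka_{k+1}$ are independent with variance $1-\rho^2$. Hence $v=4\rho^2/(1-\rho^2)$.

In the third example $\psi=1$. The only nonzero fourth cumulants are $\cum(a_j,a_j,a_k,a_k)=2\rho^{2|j-k|}$ for $j\ne k$, and their permutations. Hence $\tau(x,y)=2\sum_{l\ge1}\rho^{2l}(1+2\cos(lx)\cos(ly))$.

\subsection{Proof of Proposition \ref{long}}
Put $s_k=2+\cos\zeta_k\in[1,3]$ and $\mu=\E s_0$. The coefficients are uncorrelated, so $\psi=\mu$. Given $\zeta$, the process $Y$ is stationary Gaussian with covariance $r(t)=\frac1n\sum s_k\cos(kt/n)$.

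We first show that $\Var(Z_n(\T)\mid\zeta)\le Cn$. Put $\Theta=r^2+r'^2+r''^2$. The quantities $r(0)$ and $-r''(0)$ are bounded below, and all derivatives of $r$ are bounded. By \cite[Cor.~2.6]{Gass}, there is a small $\epsilon>0$ such that the first two Kac--Rice densities satisfy
\[|\rho_2(s,t)-\rho_1(s)\rho_1(t)|\le C\,\Theta(s-t)\qquad\text{whenever }\Theta(s-t)\le\epsilon.\]
Parseval's formula gives $\int_{n\T}\Theta\le C$. As $\Theta$ is uniformly Lipschitz, the set $\{\Theta>\epsilon\}$ meets $O(1)$ cells. Hence only $O(n)$ pairs of cells contain points with $\Theta(s-t)>\epsilon$. For those pairs we use the Cauchy--Schwarz inequality and the bound $\E[N(J)^2\mid\zeta]\le C$, which follows from Jensen's formula as in Lemma \ref{jensen}. The covariances of the other pairs add up to at most $Cn\int\Theta$. This proves the bound.

Next, put $A_n=\sum_{k\le n}(3k^2/n^2-1)s_k$. Rice's formula gives
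\[\E[Z_n(\T)\mid\zeta]=2\Big(\frac{\sum k^2s_k}{\sum s_k}\Big)^{1/2}=\frac{2n}{\sqrt3}\Big(1+\frac{A_n}{\sum s_k}\Big)^{1/2}.\]
The cosine has Hermite rank two. By Taqqu's theorem \cite{Taq}, the process $n^{\alpha-1}\sum_{k\le n\lambda}(s_k-\mu)$ converges in law in $D[0,1]$ to a nonzero multiple $\mathcal H(\lambda)$ of the Rosenblatt process. Since $\sum_{k\le n}(3k^2/n^2-1)=O(1)$, summation by parts shows that $n^{\alpha-1}A_n$ converges in law to
\[A=2\mathcal H(1)-6\int_0^1\lambda\mathcal H(\lambda)\dd\lambda.\]
The variable $A$ belongs to the second Wiener chaos. Its variance is a positive multiple of $\iint_{[0,1]^2}(3\lambda^2-1)(3\lambda'^2-1)|\lambda-\lambda'|^{-2\alpha}\dd\lambda\dd\lambda'>0$, so it is not Gaussian. Finally $\frac1n\sum s_k\to\mu$ in probability and $\sqrt n=o(n^{1-\alpha})$. Therefore $n^{\alpha-1}(Z_n(\T)-2n/\sqrt3)$ converges in law to $A/(\mu\sqrt3)$.\qed

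\end{document}
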